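# Range of validity of the mean field solution for the spin facilitated Ising model with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $f$-spin facilitated Ising model in which each spin is constrained by the $G$ spins in a ball around it. Its mean field solution, which decays logarithmically, has been proposed to be exact for large $G$. We determine rigorously when this is so. Below a threshold $f_c\propto\ln G$, the mean field density is asymptotically exact at all times. Above the threshold, the homogeneous state loses its stability at a time $t_*$ that is only a power of $G$. We compute $t_*$ and show that the corrections to the density and to the autocorrelation function are given by one universal function of $t/t_*$. After $t_*$ the prefactor of the logarithm exceeds its mean field value in every dimension. In one dimension it is larger by the factor $k_*/\pi=1.430\ldots$, where $\tan k_*=k_*$.

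## I. Introduction

Dense disordered systems often relax over many decades in time without developing static order. Kinetically constrained models attribute this behavior to the dynamics alone. In the spin facilitated Ising model of Fredrickson and Andersen [1], the spins are independent in equilibrium, but a spin can flip only when $f$ spins of its environment point up. The equilibrium time scales are now well understood [2,3]. Much less has been proved about the evolution after a quench, where results mostly concern the East model, the case $f=1$, or a high density of facilitating spins [3–5]. Mean field versions have been studied on the Bethe lattice [6] and on graphs with long bonds and fixed coordination number [7].

Schulz, Trimper and Schulz [8] enlarged the environment to a ball containing $G$ sites. They argued that correlations decouple for $G\to\infty$. For large $f$ and $f/G\to0$, their mean field solution gives the density of up spins as

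$$N(t)\simeq1-f^{-1}\ln(1+\beta ft),$$

where $\beta$ is the rate of downward flips. The autocorrelation function obeys a corresponding logarithmic aging law. These laws were stated for times up to order $e^f$. The error of the decoupling was not estimated, and we know of no later work that does so.

The difficulty is that the Fourier transform of a ball takes negative values. As we show, fluctuations at the corresponding wave numbers grow as a power of time. The same mechanism produces clusters in models of competing species [9] and periodic humps in the nonlocal Fisher equation [10]. The escape of long range spin systems from an unstable state was analyzed for other dynamics in Refs. [11,12], and the description of such an escape by random waves goes back to Cahn [13]. In the nonlinear stage we adapt an idea of Grenier [14], namely that a sufficiently high power of a growing amplitude outruns any fixed exponential rate.

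The aim of this paper is to prove the mean field solution where it holds and to find what replaces it elsewhere. For fixed $f$ and $G\to\infty$ we confirm the density of Ref. [8], uniformly in time. If $f$ exceeds an explicit multiple of $\ln G$, the mean field solution holds only until

$$t_*\asymp f^{-1}\Big[(G/f)\sqrt{\ln G}\Big]^{1/(2\kappa)},$$

where $-\kappa$ is the minimum of the normalized Fourier transform of the ball. We also obtain the limiting dynamics around and beyond $t_*$. Section II contains the estimates, and Sec. III states and completes the proofs of the results (i)–(vi).

## II. Analytical investigations

### A. Evolution equations

Each site $i\in\mathbb Z^d$ carries a variable $n_i\in\{0,1\}$. Its environment $E_i=\{k:0<|k-i|\le R\}$ has $G$ sites, of which $S_i$ are up. The spin is reset at the rate

$$c_i=\binom{S_i}{f}\Big/\binom Gf ,\tag{1}$$

and its new value is $1$ with probability $q\in(0,1)$. This is the model of Ref. [8] with $\lambda=N_{\rm eq}=q$ and $\beta=1-q$. Initially all spins are up. We study $N(t)=\langle n_i(t)\rangle$ and

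$$C(t,t_W)=\mathrm{Cov}(n_i(t),n_i(t_W))/\mathrm{Var}\,n_i(t_W),\qquad t\ge t_W .$$

The mean field density $\rho$ solves

$$d\rho/dt=-\rho^f r,\qquad r=\rho-q,\qquad\rho(0)=1,\tag{2}$$

and the mean field autocorrelation is $r(t)/r(t_W)$. We introduce

$$\tau=-f\ln\rho,\qquad s=\int_0^t\rho^f dt'=\ln\frac{1-q}{r},\qquad b=\frac{d\tau}{ds}=\frac{fr}{\rho},\qquad\mu=-\frac{\dot b}{b}=\frac q{fr}.\tag{3}$$

A dot denotes $d/d\tau$.

Let $K_{ik}=1/G$ for $k\in E_i$ and $K_{ik}=0$ otherwise. The continuum version of $K$ is convolution with $J$, the indicator of the unit ball divided by its volume $v_d$. The radial function $\hat J$ solves $\hat J''+(d+1)\hat J'/k+\hat J=0$, so $\hat J^2+\hat J'^2$ decreases. Hence the global minimum $-\kappa$ is attained at the first positive critical point $k_*$, and $\hat J''(k_*)=\kappa$.

| $d$ | $k_*$ | $\kappa$ | $1/(2\kappa)$ |
|---|---|---|---|
| 1 | 4.4934 | 0.2172 | 2.30 |
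| 2 | 5.1356 | 0.1323 | 3.78 |
| 3 | 5.7635 | 0.0862 | 5.80 |

We fix $0<\gamma\le1/2$ and let $G\to\infty$ in one of two regimes, of small and large $f$:

$$\text{(S)}\ \ f\le(1-\gamma)f_c,\qquad\text{(L)}\ \ (1+\gamma)f_c\le f\le G^{1-\gamma},\qquad f_c=\frac{\ln G}{2\kappa\ln(1/q)}.\tag{4}$$

Constants $c,C$ may depend on $d,q,\gamma$. We write $X\prec Y$ for $|X|\le(\ln G)^CY$, and put $\varepsilon=f/G$, $\omega=\gamma/(8d)$ and $\theta=\kappa\omega/100$. The size of the fluctuations will be measured by

$$u=\sqrt\varepsilon\,e^{\kappa\tau},\qquad\sigma^2=B_d\Big[\frac{r}{(1-q)\rho}\Big]^2\frac{u^2}{\sqrt\tau},\qquad B_d=\frac{d\,v_d^2\,k_*^{d-1}\sqrt{\pi\kappa}}{2(2\pi)^d}.\tag{5}$$

In regime (S) we have $u\le\sqrt f\,G^{-\gamma/2}$ at all times. We follow the system until the time $t_1$ at which $r=G^{-\theta}$.

In regime (L), let $\tau_*$ be the first $\tau\ge1$ with $\sigma=1$, and let $t_*$ be the corresponding time. Then $\tau_*=(2\kappa)^{-1}\ln(G/f)+O(\ln\ln G)$. We follow the system until $\tau_e=\tau_*+\theta\ln f$. By Eq. (4), $r\ge c$ on this interval, so $b\asymp f$.

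In both cases $\tau\le C\ln G$, $fs\prec1$ and $t\le G^C$.

The dynamics can be realized with clocks of rate one, each ring inspecting $f$ random sites of the environment. The expected number of chains of $j$ inspections leading back from a given site within time $t$ is at most $(ft)^j/j!$. Local averages on $\mathbb Z^d$ and on all tori of side at least $L_0=G^C$, with $C$ large, therefore agree to all orders in $1/G$. We work on the torus of side $L_0$.

Let $\xi_i(a)$ be independent spins that start at $1$ and are reset at rate one. Their mean is $g(a)=q+(1-q)e^{-a}$, and we put $\chi_i=\xi_i-g$. The random time change representation [15] gives $n_i(t)=\xi_i(a_i)$ with $a_i=\int_0^tc_i\,dt'$. Define

$$p_i=\frac{c_i}{\rho^f}=\frac{da_i}{ds},\qquad\rho_i=g(a_i),\qquad V_i=f\,\frac{\rho_i-\rho}{\rho},\qquad\nu_i=\frac f\rho\sum_kK_{ik}\chi_k(a_k).\tag{6}$$

We call $p_i$ the mobility. The deviation of the local density is $h=f(Kn-\rho)/\rho=KV+\nu$. Moreover $1+V_i/b=e^{s-a_i}$, and differentiation yields the exact equation

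$$\dot V=-(p-1)(1+V/b)-\mu V=1+V/f-p\,(1+V/b).\tag{7}$$

### B. Long range kinetic interaction

**The propagator.** The unit cubes centered on $E_0$ fill the ball up to a volume $O(R^{d-1})$. Thus, uniformly for $k\in[-\pi,\pi]^d$,

$$\hat K(k)\prod_{j=1}^d\frac{\sin(k_j/2)}{k_j/2}=\hat J(Rk)+O(1/R).\tag{8}$$

It follows that $\hat K(k)=\hat J(Rk)+O(1/R)$ for bounded $R|k|$, and $|\hat K|\le\kappa/2$ for large $R|k|$. In particular $K\ge-\kappa-O(1/R)$.

For $0\le\delta\le1$ and $\tau\le C\ln G$ we have

$$\sum_k|(e^{-\tau K})_{ik}|\,e^{\delta|i-k|/R}\le C(1+\tau)^{d+2}e^{(\kappa+21\delta)\tau}.\tag{9}$$

To see this, write $e^{-\tau K}=1-\tau K+K\phi(K)K$, where $\|\phi(K)\|\le C\tau^2e^{\kappa\tau}$ in operator norm. The rows of $K$ have Euclidean norm $G^{-1/2}$, so the last term has entries at most $C\tau^2e^{\kappa\tau}/G$. This controls the distances up to $\lceil e^3\tau\rceil R$. Larger distances contribute at most $\sum_{j>e^3\tau}(e\tau)^j/j!\le1$. The same bound holds for $e^{-\tau J}$ at all $\tau$.

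The propagator of $\dot V=-(K+\mu)V$ is $[b(\tau)/b(\tau')]e^{-(\tau-\tau')K}$. Since $b$ decreases, it obeys Eq. (9) as well.

**The noise.** Let $R_1=\lceil R\varepsilon^{1/(4d)}\rceil$. By a cube we mean any lattice cube of side $R_1$. Let $Q$ range over the cubes, the sets $E_i$ and $E_i\setminus E_k$, and the intersections of an $E_i$ with a cube. Simultaneously for all such $Q$ and all $0\le a<a'\le G$,

$$\begin{aligned}\#\{i\in Q:\xi_i\text{ is reset in }[a,a']\}&\prec|Q|(a'-a)+1,\\ \sum_{i\in Q}[\chi_i(a')-\chi_i(a)]&\prec\sqrt{|Q|(a'-a)}+1.\end{aligned}\tag{10}$$

This holds on a translation invariant event of probability at least $1-e^{-c\ln^2G}$. Indeed, Bernstein's inequality [16] and a union bound give both estimates on a grid of mesh $G^{-2}$, and the first estimate fills the gaps. We condition on this event. Every quantity averaged below is bounded by a power of $G$, so the conditioning has no effect at the stated accuracy.

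Let $\nu^0$ be $\nu$ with all $a_k$ replaced by $s$. By Eq. (10), $\nu^0\prec\sqrt\varepsilon$. Suppose that up to some time, at all sites,

$$f|a_i-s|\le\alpha,\qquad p_i\le\bar p,\qquad S_i\ge qG/2,\tag{11}$$

where $\sqrt\varepsilon\le\alpha\le\sqrt G$ and $\bar p\ge1$. We claim that, for $i,k$ in a common cube,

$$f|a_i-a_k|\prec\bar p\,G^{-\omega}\alpha,\qquad\nu-\nu^0\prec\bar p\,G^{-\omega}\alpha.\tag{12}$$

The sets $E_i\setminus E_k$ and $E_k\setminus E_i$ have the same size, at most $CGR_1/R$. A spin differs from $\xi(s)$ only if it is reset within $\alpha/f$ of $s$. Therefore

$$\varepsilon(S_i-S_k)\prec\sqrt{\varepsilon R_1/R}+\alpha R_1/R+\varepsilon\prec G^{-\omega}\alpha .$$

Integrating $|p_i-p_k|\le C\bar p\,\varepsilon|S_i-S_k|$ over $s$ proves the first claim.

For the second, cover an environment by $O(G/R_1^d)$ disjoint cubes. In each cube replace $a_i$ by its value at one reference site, and then by $s$. Applying Eq. (10) to the two steps gives

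$$\nu-\nu^0\prec\bar p\,G^{-\omega}\alpha+\sqrt{\alpha f/R_1^d}+f/R_1^d .$$

Since $f/R_1^d\le C\varepsilon^{3/4}$ and $\alpha\ge\sqrt\varepsilon$, the claim follows.

Finally, Eq. (1) gives $\ln c_i=f\ln(S_i/G)+O(f^2(G-S_i)/G^2)$. Bounding $G-S_i$ by Eq. (10), we find

$$\ln p-f\ln(1+h/f)\prec\varepsilon(1+\alpha).\tag{13}$$

**The linear stage.** Let $V^0$ solve

$$\dot V^0=-(K+\mu)V^0-\nu^0,\qquad V^0(0)=0.\tag{14}$$

By Eq. (9), $V^0\prec u$. As long as $u\le G^{-2\theta}$ and $r\ge G^{-\theta}$, we have

$$|V-V^0|\le G^{-\theta/3}u,\qquad V,\ h,\ p-1\prec u.\tag{15}$$

To prove this, assume provisionally that $|V|\le G^{\theta/4}u$, $p\le2$ and $S_i\ge qG/2$. Then Eq. (11) holds with $\alpha=2G^{\theta/4}u/r$. The difference $V-V^0$ is driven by

$$(p-1-h)+(p-1)V/b+(\nu-\nu^0)\prec G^{\theta/2}u^2/r+\varepsilon+G^{-\omega}\alpha\prec G^{-\theta/2}u .$$

Equation (9) now gives Eq. (15), which strictly improves the assumptions. A single flip changes $S_i$ by one and $p_i$ by a factor $1+O(\varepsilon)$, so there is no first time at which they fail.

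In regime (S) this covers all $t\le t_1$. In regime (L) it covers $\tau\le\tau_0$, where $u(\tau_0)=G^{-2\theta}$. Note that $\tau_0\ge c\ln G$. The rest of Sec. II concerns regime (L).

**The Gaussian field.** The processes $M_k=\chi_k(s)/r$ are independent martingales with variance $\Gamma/f$, where $\Gamma=f\rho(1-\rho)/r^2$. The derivative $\dot\Gamma$ is bounded, and it tends to $(1-q)^{-2}$ at fixed $\tau$. Since $\nu^0=bKM$, integration by parts gives $V^0=b\int_0^\tau(e^{-(\tau-\tau')K}-1)\,dM(\tau')$. Hence, for $\tau_0\le\tau\le\tau_e$,

$$\langle(V^0_i)^2\rangle\simeq\frac{b^2}f\int\frac{d^dk}{(2\pi)^d}\int_0^\tau\big(e^{-(\tau-\tau')\hat K}-1\big)^2\dot\Gamma(\tau')\,d\tau'\simeq\frac{\sigma^2}{\kappa^2}.\tag{16}$$

The modes with $\hat K\ge-\kappa/2$ contribute only $O(\varepsilon\tau^3e^{\kappa\tau})$, because $\hat K^2$ has mean $1/G$. For the others we used Eq. (8) and Laplace's method, with $\hat J\simeq-\kappa+\kappa(|k|-k_*)^2/2$.

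The variable $V^0_i$ is a sum of independent centered terms, one per site, each $\prec\sqrt\varepsilon\,u\ll\sigma$. Rosenthal's inequality [16] gives $\|V_i^0\|_j\le C_j\sigma$ for every moment norm $\|\cdot\|_j$. Lindeberg's theorem and the same Laplace evaluation of the covariances give

$$(KV^0)_{\lfloor Ry\rfloor}(\tau_*+x)\to e^{\kappa x}\psi(y)\tag{17}$$

in finite dimensional distributions. Here $\psi$ is the centered stationary Gaussian field of unit variance whose spectral measure is uniform on the sphere $|k|=k_*$. In particular $J*\psi=-\kappa\psi$.

### C. Growth of the unstable modes

In a large volume some regions become nonlinear early, so a uniform estimate like Eq. (15) cannot reach $\tau_*$. We replace it by a local one.

Let $P=(1+KV/f)^f=e^\tau(K\rho_\bullet)^f$, where $\rho_\bullet$ is the field $\rho_i$. Every $\rho_i$ decreases, so $\dot P\le P$. Since $\tau_e-\tau_0\le(4\theta/\kappa)\ln G$, we have $P\le2G^{4\theta/\kappa}$ up to $\tau_e$.

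Assume Eq. (11) with $\bar p=4G^{4\theta/\kappa}$ and $\alpha=(\ln G)^C\bar p$. The bound on $a_i$ then follows from that on $p_i$. Equations (12) and (13), together with $K\rho_\bullet\ge q$, give

$$|\nu|+|p-P|\le G^{-\omega/2}.\tag{18}$$

This improves the assumptions, so Eq. (18) holds up to $\tau_e$. Equation (7) becomes

$$\dot V=-(K+\mu)V-F-F_0,\qquad F=P-1-KV+(P-1)V/b.\tag{19}$$

Here $F_0=(p-P)(1+V/b)=O(G^{-\omega/2})$, because $0\le1+V/b\le C$.

Let $V^1$ solve Eq. (19) with $F$ omitted and $V^1(\tau_0)=V(\tau_0)$. By Eqs. (9) and (15), $V^1-V^0\prec G^{-\theta/3}u$. For an integer $l\ge4/(3\kappa)$ and $\delta=\kappa/(200l)$, define the envelope

$$Z_i(\tau)=\max_{k,\ \tau_0\le\tau'\le\tau}\big(|V^1_k(\tau')|+G^{-1}\big)\,e^{3\kappa(\tau-\tau')/4-\delta|i-k|/R}.\tag{20}$$

For $\tau'\le\tau$ it satisfies $Z_k(\tau')\le Z_i(\tau)e^{\delta|i-k|/R-3\kappa(\tau-\tau')/4}$. We claim that for suitable constants $l$ and $A\ge1$,

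$$|V-V^1|\le AZ^2+(AZ)^l,\qquad P\le e^6\big[1+(AZ)^l\big].\tag{21}$$

Suppose the first inequality holds up to time $\tau$. Let $\bar V_i$ be the maximum of $|V|$ on $E_i\cup\{i\}$.

If $AZ_i\le1$, then $\bar V_i\le4Z_i+2(AZ_i)^l\le6$. Consequently $P_i\le e^6$ and $|F_i|\le C\bar V_i^2$.

If $AZ_i>1$, then $\bar V_i\le6(AZ_i)^l$. Since $Z(\tau_0)\to0$, there is an earlier time $\tau'$ with $AZ_i(\tau')=1$. From $\dot P\le P$ we obtain $P_i\le e^{6+\tau-\tau'}\le e^6(AZ_i)^{4/(3\kappa)}$. We then use $|F_i|\le C(1+P_i)+\bar V_i$.

In both cases $|F|\le C_1[Z^2+(AZ)^l]$, with $C_1$ independent of $l$ and $A$. With the weight $l\delta=\kappa/200$, the right side of Eq. (9) is at most $C_2e^{5\kappa\tau/4}$. Duhamel's formula therefore gives

$$|V-V^1|\le\frac{4C_1C_2}{\kappa}\Big[Z^2+\frac{(AZ)^l}{3l-5}\Big].$$

Choose $l$ and $A$ so large that this is at most half the bound in Eq. (21). By continuity, Eq. (21) holds up to $\tau_e$.

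It remains to estimate $Z$. The equation for $V^1$ implies

$$|V^1(\tau')|\le|V(\tau_0)|+\int_{\tau_0}^{\tau'}\big(K|V^1|+|F_0|\big)\,d\tau'' .$$

For $\tau=\tau_*+x$ with $x$ fixed, this yields

$$Z_i(\tau)\le o(1)+\frac CG\int_{\tau_0}^\tau e^{3\kappa(\tau-\tau')/4}\sum_ke^{-\delta|i-k|/R}\,|V^0_k(\tau')|\,d\tau' .$$

Now $\sigma(\tau')\le C\sigma(\tau)e^{-\kappa(\tau-\tau')}$ and $\sigma(\tau_*+x)\to e^{\kappa x}$. Minkowski's inequality gives

$$\limsup_{G\to\infty}\|Z_i(\tau_*+x)\|_j\le C_je^{\kappa x}\quad\text{for every }j.\tag{22}$$

Since $Z$ increases with time, Eqs. (21) and (22) bound all moments of $V$ and $P$ up to $\tau_*+x$.

### D. The limiting dynamics

Consider $H_G(x,y)=(KV)_{\lfloor Ry\rfloor}(\tau_*+x)$. The difference $(KV)_i-(KV)_k$ is at most $C|i-k|/R$ times a local maximum of $|V|$, and Eq. (7) controls the time derivative. By Eqs. (21) and (22), the fields $H_G$ and those in Eq. (17) are tight for locally uniform convergence.

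Every subsequential limit $(H,\psi)$ is continuous and translation invariant in law. By Eqs. (7) and (18), the limiting mobility $p=e^H$ solves

$$\partial_xp=p\,(1-J*p),\qquad x\in\mathbb R.\tag{23}$$

For $x\le0$ and every $j$ it also satisfies

$$\|H-e^{\kappa x}\psi\|_j\le C_je^{2\kappa x},\qquad\|p\|_j\le C_j.\tag{24}$$

In this subsection $\|\cdot\|_j$ is the moment norm of the maximum over a unit ball, taken uniformly in its center.

The mass $W$ of $p$ in a ball of radius $1/2$ obeys $\partial_xW\le W(1-W/v_d)$. A value $W>v_d$ would force a divergence at a finite earlier time. Hence $W\le v_d$, and

$$J*p\le C,\qquad m(x):=\langle p(x,0)\rangle\le2^d.\tag{25}$$

Equations (23) and (24) determine $H$ from $\psi$. Let $\Delta=H_1-H_2$ be the difference of two solutions with the same $\psi$. Then

$$|\partial_x\Delta+J*\Delta|\le J*\big[|\Delta|(|H_1|+|H_2|)(1+p_1+p_2)\big].$$

Since $\|\Delta\|_j=O(e^{2\kappa x})$, Duhamel's formula can be started at $-\infty$. With Hölder's inequality it gives

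$$\|\Delta(x)\|_j\le C_j\int_{-\infty}^xe^{5\kappa(x-x')/4}\,e^{\kappa x'}\|\Delta(x')\|_{2j}\,dx'\qquad(x\le0).$$

By iteration, $\|\Delta\|_1$ decays faster than every exponential as $x\to-\infty$. On the other hand, $|\partial_x\Delta|\le J*[(p_1+p_2)|\Delta|]$. By Eq. (25), $\|\Delta\|_1$ can therefore grow at most at a fixed exponential rate. Thus $\Delta=0$.

Consequently $H_G$ converges in law, and the limit depends only on $d$.

Differentiating twice, and using translation invariance and the symmetry of $J$, we obtain

$$m'=\langle p(1-J*p)\rangle,\qquad m''+m'=2\langle p(1-J*p)^2\rangle.\tag{26}$$

The increasing quantity $m+m'=2\langle p\rangle-\langle p\,J*p\rangle$ is the classical Lyapunov function of symmetric Lotka–Volterra systems.

## III. Results

### A. Relaxation of the density

**(i) In regime (S) the mean field density is asymptotically exact at all times:**

$$\sup_{t\ge0}|N(t)-\rho(t)|\le G^{-c}.\tag{27}$$

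For $t\le t_1$ this follows from $N-\rho=\rho\langle h\rangle/f$ and Eq. (15).

For later times, compare the resets up to $t_1$ with independent resets at rate $\rho^f$. The relative entropy per site of the two path measures is $\int\langle p\ln p-p+1\rangle\,ds\le G^{-\theta}$. This is a local average, so the bound holds on all tori of side at least $L_0$. It also bounds the entropy per site of the spins at $t_1$ relative to the product measure of density $\rho(t_1)$.

Changing the reference density to $q$ adds $O(G^{-\theta})$. The product measure of density $q$ is stationary, so the entropy relative to it cannot increase afterwards. Superadditivity and Pinsker's inequality give $|N(t)-q|\le CG^{-\theta/2}$ for all $t\ge t_1$. Letting the side of the torus tend to infinity proves Eq. (27).

**(ii) In regime (L), uniformly for $t/t_*$ bounded,**

$$N(t)=\rho(t)\Big[1-\frac{D(\ln(t/t_*))+o(1)}f\Big],\qquad D(x)=-\langle H(x,0)\rangle.\tag{28}$$

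**The function $D$ depends only on $d$. It is positive, increasing and strictly convex, and there is a number $m_d\in(1,2^d]$ such that**

$$D(x)\simeq\frac{e^{2\kappa x}}{2+4\kappa}\quad(x\to-\infty),\qquad D'(x)\to m_d-1\quad(x\to\infty).\tag{29}$$

Indeed, $f(\rho-N)/\rho=-\langle KV\rangle+o(1)$. At $\tau_*+x$ this converges to $D(x)$ by Sec. II D and the moment bounds. Equations (15), (21) and (22) show that it is uniformly small for $\tau-\tau_*\to-\infty$. Integrating $dt=e^\tau d\tau/b$ gives $\tau=\ln(1+bt)+O(1/f)$. Hence $\tau-\tau_*=\ln(t/t_*)+o(1)$ for $|\tau-\tau_*|\le\theta\ln f$, and Eq. (28) follows.

Equation (23) gives $D'=m-1$, and Eq. (26) gives

$$m'(x)=2\int_{-\infty}^xe^{x'-x}\langle p(1-J*p)^2\rangle\,dx' .$$

By Eq. (24), the average in the integrand is asymptotic to $\kappa^2e^{2\kappa x'}$ as $x'\to-\infty$. Therefore $m'>0$ everywhere, and $m$ increases from $1$ to a limit $m_d\le2^d$. Two integrations yield the first formula in Eq. (29).

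Throughout regime (L), $t_*$ has the order stated in the Introduction. For $f\gg\ln G$, Eq. (5) gives more precisely

$$t_*\simeq\frac1{\beta f}\bigg[\frac G{B_df}\sqrt{\frac{\ln(G/f)}{2\kappa}}\bigg]^{1/(2\kappa)}.\tag{30}$$

For $f\gg\ln^2G$, Eq. (28) reads

$$N(t)=1-\frac1f\Big[\ln(1+\beta ft)+D(\ln(t/t_*))+o(1)\Big].\tag{31}$$

The logarithmic law of Ref. [8] thus holds to accuracy $o(1/f)$ for $t\ll t_*$. Around $t_*$ its prefactor crosses over from $1$ to $m_d$.

**(iii) In one dimension,**

$$m_1=k_*/\pi=1.4303\ldots,\tag{32}$$

**where $k_*$ is the first positive root of $\tan k=k$.**

Here $\psi=\mathcal A\cos(k_*y+\varphi)$, with a Rayleigh distributed amplitude $\mathcal A>0$ and an independent uniform phase. The period is $\Lambda=2\pi/k_*\approx1.398$. Put $z=\Lambda-1$, and note that $\Lambda/4<z<\Lambda/2$. For a $\Lambda$-periodic $p$ with spatial mean $\bar m$,

$$(J*p)(y)=\Lambda\bar m-\frac12\int_{y-z}^{y+z}p.\tag{33}$$

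If $p$ is even and nonincreasing on $[0,\Lambda/2]$, then so is the last integral. Equation (23) therefore preserves this shape.

Start Eq. (23) at $x=-T$ with $H=e^{-\kappa T}\cos k_*y$. Equation (9) and Duhamel's formula give $|H-e^{\kappa x}\cos k_*y|\le Ce^{2\kappa x}$ up to some fixed $x_0$, uniformly in $T$. A subsequence $T\to\infty$ yields a periodic solution $H_{\rm per}$ of the above shape for all $x$. The field $H_{\rm per}(x+\kappa^{-1}\ln\mathcal A,\,y+\varphi/k_*)$ satisfies Eq. (24), so it equals $H$ by uniqueness. It suffices to show that the mean mobility of $H_{\rm per}$ tends to $2/\Lambda$.

Equation (26) also holds for averages over a period. The mean therefore increases to a limit $\bar m_\infty>1$, and $\langle p(1-J*p)^2\rangle$ is integrable in $x$. Choose times tending to infinity along which this average tends to zero and $p$ converges weakly to a measure $p_\infty$.

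Within one period, $p_\infty$ consists of a possible atom at $0$ and an even density that is nonincreasing in $|y|$. Let $[-y_0,y_0]$ be its support. Away from $y=\pm z$, the convergence of $J*p$ is locally uniform. Hence $J*p_\infty=1$ on the support, except possibly at $\pm z$.

If $y_0=\Lambda/2$, averaging gives $\bar m_\infty=1$, which is impossible.

If $z<y_0<\Lambda/2$, take $y$ slightly below $\Lambda/2-z$. Then $0<y<z$, the density is positive at $y-z$, and it vanishes at $y+z$. By Eq. (33), $J*p_\infty$ is strictly increasing there, which is also impossible.

Thus $y_0\le z$. Equation (33) at $y=0$ now reads $1=\Lambda\bar m_\infty/2$, which proves Eq. (32).

**(iv) The deviation persists on a growing range of times. In regime (L), if $t/t_*\to\infty$ and $t\le t_*f^{\theta/2}$, then**

$$f\,\frac{\rho-N}\rho\ge\big(m_d-1-o(1)\big)\ln\frac t{t_*}.\tag{34}$$

On $[\tau_*,\tau_e]$, the inequality $\dot P\le P$ and Eq. (7) give $\|P\|_j+\|V\|_j\le C_jf^\theta$. They also show that

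$$\dot P=P\Big[1-\frac{K[p(1+V/b)]}{1+KV/f}\Big]=P(1-KP)+O(f^{3\theta-1}+f^\theta G^{-\omega/2})$$

in every moment norm. For $\Phi=2\langle P\rangle-\langle P\,KP\rangle$ we obtain

$$\dot\Phi\ge-Cf^{-\theta},\qquad\frac d{d\tau}\langle P\rangle=\Phi-\langle P\rangle+O(f^{-\theta}).$$

The errors vanish after integration over a length $\theta\ln f$. At $\tau_*+x$ we have $\langle P\rangle\to m(x)$ and $\Phi\to m(x)+m'(x)\ge m(x)$. Hence $\langle P\rangle\ge m(x)-o(1)$ from then until $\tau_e$. Equation (7) gives $-d\langle V\rangle/d\tau=\langle P\rangle-1+o(1)$. Since $x$ is arbitrary, Eq. (34) follows.

By (i) and (iv), the quantity $f\sup_t|N-\rho|$ tends to zero in regime (S) and to infinity in regime (L). In this sense $f_c$ is a sharp threshold. When $f$ is a power of $G$, the right side of Eq. (34) reaches order $\ln G$. The mean field theory then fails to give even the leading order of $1-N$.

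### B. Correlation function

**(v) In regime (S), uniformly for $1/f\le t_W\le t\le t_1$,**

$$C(t,t_W)=r(t)/r(t_W)+O(G^{-c}).\tag{35}$$

Recall that $r(t_1)=G^{-\theta}$, so this covers the relaxation down to that distance from equilibrium. By the linear stage, $|a_i-s|\le G^{-\theta/2}$. Hence $n_i(t)=\xi_i(s)$ with probability $1-O(G^{-\theta/2})$. The autocorrelation of $\xi_i$ is $r(t)/r(t_W)$, and its variance at $t_W$ is at least $c/f$. This proves Eq. (35).

**(vi) In regime (L), uniformly for $t_W\ge1/f$ with $t_W/t_*$ and $t/t_W$ bounded,**

$$C(t,t_W)=\frac{r(t)}{r(t_W)}-\frac{D(\ln(t/t_*))-D(\ln(t_W/t_*))+o(1)}{b(t_W)}.\tag{36}$$

A subscript $W$ will denote the value at $t_W$. Let $\Pi$ be the probability of $n_i(t)=1$ given $n_i(t_W)=0$. Then, exactly,

$$1-C=(N_W-N+\Pi)/N_W.\tag{37}$$

Put $Y_i=a_i(t)-a_i(t_W)=\int p_i\,d\tau/b$. All moments of $fY_i$ are bounded, so $Y_i>f^{-1/2}$ has probability $o(f^{-2})$. Stop the process when $a_i$ has increased by $f^{-1/2}$. Resets occur at rate $c_i$ and give the value $1$ with probability $q$. Repeated resets before the stopping time contribute a relative error $O(f^{-1/2})$. Therefore

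$$(1-N_W)\Pi=q\,\langle(1-n_i(t_W))Y_i\rangle\,(1+o(1))+o(f^{-2}).$$

By translation invariance we may average the right side over a cube containing the origin. By Eq. (12), $Y_i=Y_0+O(G^{-c}/f)$ on the cube. By Eqs. (10) and (12), the cube average of $1-n_i(t_W)$ is $1-\rho_0(t_W)+O(G^{-c}/f)$. Furthermore,

$$\frac{1-\rho_0(t_W)}{1-\rho_W}=1+O\big(|V_0(t_W)|/\tau_W\big)\to1$$

in mean square. Here we use that $\tau_W\ge c$, that $V\to0$ before $\tau_0$, and that $\tau_W\ge c\ln G$ afterwards. Since $1-N_W\ge c/f$, we conclude that $\Pi=q\langle Y_0\rangle+o(1/f)$.

Averaging $\rho_i(t_W)-\rho_i(t)=(\rho_i(t_W)-q)(1-e^{-Y_i})$ gives $N_W-N=r_W\langle Y_0\rangle+o(1/f)$. Equation (37) becomes

$$C(t,t_W)=\frac{N(t)-q}{N(t_W)-q}+o(1/f).$$

This relation between correlation and density was obtained in Ref. [8] by decoupling. It survives the instability, although the density entering it is no longer the mean field one. Inserting Eq. (28) proves Eq. (36).

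For $f\gg\ln G$ and $ft_W\gg1$, the result is

$$C(t,t_W)=1-\frac{\ln(t/t_W)+D(\ln(t/t_*))-D(\ln(t_W/t_*))+o(1)}{f(1-q)}.\tag{38}$$

For $t_W\ll t_*$ this is the aging law of Ref. [8]. For $t_W$ comparable to $t_*$, the correlation is no longer a function of $t/t_W$ alone. If $t_W/t_*$ is sent to infinity after $G$, simple aging returns, with $f(1-q)(1-C)\to m_d\ln(t/t_W)$.

## IV. Conclusions

We have established the range of validity of the mean field theory for the long range spin facilitated Ising model. Its density is asymptotically exact at all times below the threshold $f_c=\ln G/[2\kappa\ln(1/q)]$. Above the threshold it holds until the time $t_*$, which is a power of $G$. At that time the mobility becomes spatially modulated, with a wavelength of the order of the interaction range. The decay then accelerates, and the prefactor of the logarithm grows by a factor $m_d>1$ that is independent of temperature and of $f$. In one dimension this factor is $k_*/\pi$.

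Our proofs do not cover $f/f_c\to1$ or $f=G^{1-o(1)}$, which includes a fixed ratio $f/G$. In regime (L) they stop at the time $t_*f^{\theta/2}$. The eventual approach to equilibrium in that regime and the values of $m_d$ for $d\ge2$ remain open.
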